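\documentclass{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof\,\ }}{\hfill\mbox{\ $\Box$}\bigskip}
\newcommand{\lo}{\mathit{low}}
\newcommand{\hi}{\mathit{high}}
\newcommand{\Corners}{\mathit{Corners}}

\begin{document}
\title{Optimal Convex Tours by a Sweep of Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple polygon with $n$ vertices lies in a convex polygon with $m$ vertices.
Boissonnat, Czyzowicz, Devillers, Robert and Yvinec proved that a smooth closed
convex path of least curvature between the two can be found in $O(n+m)$ time.
We give a simpler proof of their theorem. Point location in a map of circular
arcs is replaced by a comparison of supporting lines, with one update rule and
no assumption of general position.
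\end{abstract}

\section{Introduction}
Suppose that a point robot must circle an obstacle in a convex room. Its path
has to be smooth, closed and convex, and we would like its sharpest turn to be
as gentle as possible. Such a path is called an optimal tour.

The study of shortest paths under a bound on the average curvature goes back to
Dubins~\cite{Dub57}. Among arbitrary polygonal obstacles, Fortune and
Wilfong~\cite{FW91} decide in exponential time whether two placements can be
joined. Convexity leads to much faster algorithms. Inside a convex polygon,
Agarwal {\em et al.}~\cite{ABL02} compute shortest paths and Ahn
{\em et al.}~\cite{ACMV12} compute the reachable region. Inside a simple
polygon, Boissonnat, Ghosh, Kavitha and Lazard~\cite{BGKL02} find a convex path
between two placements, and Abrahamsen and Thorup~\cite{AT16} find the largest
subset of bounded convex curvature. In all these problems the bound on the
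curvature is given.

Boissonnat, Czyzowicz, Devillers, Robert and Yvinec~\cite{BCDRY99} minimize the
bound itself. They compute an optimal tour in $O(n+m)$ time, where the obstacle
has $n$ vertices and the room has $m$. From the medial axis of the room they
derive a planar map of circular arcs. The constraint imposed by a vertex of the
obstacle is evaluated once its cell in the map is known. To find the cells,
they order arcs and vertices radially around a point and distinguish five
positions of a vertex relative to an arc. They then show that every vertex left
unlocated is harmless or is dominated by another one.

In this paper we prove the same theorem without locating any vertex. The idea
is that {\em every} wedge containing the room, paired with {\em any} vertex of
the obstacle, gives a valid bound on the curvature, so no test is needed before
a bound is applied. We turn a direction once around the circle, and pair the
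vertex that is extreme in this direction with the wedge that holds the current
tour in the same direction. Applying their bound puts the supporting line of
the tour at or beyond that of the obstacle, and later steps only enlarge the
tour. The map, the radial order, the five cases and the domination argument
all disappear.

As in~\cite{BCDRY99}, we start from the medial axis of the room and the convex
hull of the obstacle, scan two lists together, and output the room with its
corners rounded. The turning direction is that of the rotating
calipers~\cite{Tou83}. The view of a skeleton as a roof is
standard~\cite{AAAG95}, and so is the device of testing the best value found so
far and correcting it on failure (see Chan~\cite{Cha99} for a randomized form).
The only fact needed about curvature is Blaschke's rolling theorem, which is
proved in the appendix.

\section{Preliminaries}
Let $E$ be a convex polygon with $m$ vertices and $I\subset E$ a simple polygon
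with $n$ vertices. Polygons and discs are closed regions, and collinear
consecutive sides of $E$ are merged. We use the definitions of~\cite{BCDRY99}.
A path is {\em smooth} if it is $C^1$ as a function of arc length. Its
{\em curvature} is the least Lipschitz constant $\kappa$ of its tangent angle,
again as a function of arc length. A {\em tour} of $I$ in $E$ is a smooth
closed path of finite curvature bounding a convex region $K$ with
$I\subset K\subset E$. We call $1/\kappa$ the {\em radius} of the tour. A tour
is {\em optimal} if no tour has a larger radius.

Write $u(\psi)=(\cos\psi,\sin\psi)$. The {\em support function} of a compact
set $X$ is $h_X(\psi)=\max_{x\in X}x\cdot u(\psi)$. A compact convex set $K$
contains $X$ if and only if $h_X\le h_K$. We compute in the real RAM with
square roots. The algorithm only compares angles, so it can store them as
vectors.

Two classical deterministic algorithms are used, each on one polygon alone. The
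convex hull of a simple polygon with $n$ vertices can be computed in $O(n)$
time and space~\cite{Mel87}. The medial axis of a convex polygon with $m$
vertices, that is, its subdivision according to the nearest side, can be
computed in $O(m)$ time and space~\cite{AGSS89}.

We begin with a room that has only two walls. A {\em wedge} $W$ is the
intersection of two half-planes with outer normals $u(\alpha)$ and $u(\beta)$,
where $0<\beta-\alpha<\pi$. Let $c_W(s)$ be the center of the disc of radius
$s\ge0$ in $W$ that touches both walls. If $x$ is the center of any disc of
radius $s$ in $W$, then
\begin{equation}\label{eq:wedge}
x\cdot u(\psi)\le c_W(s)\cdot u(\psi)\qquad\text{for }\alpha\le\psi\le\beta .
\end{equation}
Indeed, this holds for $\psi=\alpha$ and $\psi=\beta$, and $u(\psi)$ is a
nonnegative combination of $u(\alpha)$ and $u(\beta)$. For $v\in W$, let
$\rho_W(v)$ be the largest radius of a disc in $W$ that contains $v$. Let $R$
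be the largest radius of a disc in $E$.

\begin{lemma}\label{L:wedge}
Let $W$ be any wedge containing $E$, and let $v$ be any point of $I$.
\begin{enumerate}
\item[(i)] The value $\rho_W(v)$ exists and can be computed in constant time.
\item[(ii)] Every tour of $I$ in $E$ has radius at most $\min(R,\rho_W(v))$.
\item[(iii)] If $0<s\le\rho_W(v)$, then
$v\cdot u(\psi)\le c_W(s)\cdot u(\psi)+s$ for $\alpha\le\psi\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every disc in $W$ lies in one that touches both walls: inflate it from its
point nearest to the first wall until it touches the second, and then from the
point of contact until it touches the first. So $\rho_W(v)$ is the largest $s$
with $|v-c_W(s)|\le s$. The point $c_W(s)$ moves along a line with constant
speed $1/\cos\frac{\beta-\alpha}{2}>1$. Hence $\rho_W(v)$ is the larger root of
the quadratic equation $|v-c_W(s)|^2=s^2$.

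(ii) If there is a tour of radius $s$, then by Lemma~\ref{L:roll} of the
appendix $v$ lies in a disc of radius $s$ contained in $E$, and therefore in
$W$.

(iii) Shrinking the largest disc towards $v$ gives a disc of radius $s$ in $W$
that contains $v$. Its center $x$ satisfies
$v\cdot u(\psi)\le x\cdot u(\psi)+s$. Now apply~\eqref{eq:wedge}.
\end{proof}

\section{Finding Tours}

\subsection{The Case of a Fixed Radius}
For $0\le r\le R$, let $P_r$ be the set of centers of the discs of radius $r$
in $E$, and let $K_r$ be the union of these discs. Both sets are convex. The
boundary of $K_r$ is the {\em maximal path} of~\cite{BCDRY99}. A disc is a
union of discs of any smaller radius, so {\em $K_r$ grows as $r$ decreases}. We
now describe its support function.

Stack the sets $P_r$ to form the {\em roof}
$Q=\{(x,r): 0\le r\le R,\ x\in P_r\}$. If the sides of $E$ are given by
inequalities $x\cdot u(\theta_j)\le d_j$, then $Q$ is the convex polytope
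\[
r\ge0,\qquad x\cdot u(\theta_j)+r\le d_j\quad\text{for all }j .
\]
Its facets are the base $E$ and one facet rising from each side of $E$. Its
upper surface is the graph of the distance to the boundary of $E$. We therefore
obtain $Q$ in $O(m)$ time by lifting each vertex of the medial axis to this
distance.

Choose as side $0$ a side whose facet reaches the top height $R$. Measure
angles from its outer normal and number the sides counterclockwise, so that
$0=\theta_0<\theta_1<\dots<\theta_m=2\pi$, where side $m$ is side $0$ again.
Call a height $r\in(0,R)$ {\em regular} if no vertex of $Q$ has this height.
Then $P_r$ is a polygon with one side for each facet that rises above $r$, and
we call the corresponding sides of $E$ {\em present} at $r$. Sides $0$ and $m$
are always present, and a side present at $r$ is present at every lower regular
height.

A {\em corner} is a non-horizontal edge $e$ of $Q$. Let $\lo(e)<\hi(e)$ be the
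heights of its ends. At a regular height $r$, the vertices of $P_r$ are the
sections of the corners that cross this height, and each vertex joins two
consecutive present sides. Thus the two facets along $e$ have indices $a<b$
with $\theta_b-\theta_a<\pi$; this inequality decides between the names $0$ and
$m$. We write $e=(a,b)$. The lines of sides $a$ and $b$ bound a wedge
$W\supset E$, and we write $c_e$ and $\rho_e$ for $c_W$ and $\rho_W$. The
{\em box} of $e$ is the rectangle
\[
[\theta_a,\theta_b)\times(\lo(e),\hi(e)] .
\]
Let $\Corners(E)$ be the list of the corners by increasing $a$ and, for equal
$a$, by decreasing $b$ (see Fig.~\ref{fig:boxes}). Since $Q$ has $m+1$ facets,
it has $O(m)$ edges, and two bucket sorts produce the list in $O(m)$ time.

\begin{figure}
\begin{center}
\begin{tikzpicture}[x=0.95cm,y=0.85cm]
\draw (0,0) rectangle (10,4);
\foreach \x/\h in {1.6/1.5,3.3/4,4.6/2.6,5.9/1,7.2/4} \draw (\x,0)--(\x,\h);
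\draw (0,1.5)--(3.3,1.5) (3.3,2.6)--(7.2,2.6) (4.6,1)--(7.2,1);
\foreach \x/\t in {0/0,1.6/1,3.3/2,4.6/3,5.9/4,7.2/5,10/6}
  \node[below] at (\x,0) {$\theta_{\t}$};
\node[left] at (0,0) {$0$};
\node[left] at (0,4) {$R$};
\foreach \x/\y/\t in {1.3/2.4/1,0.8/0.7/2,2.45/0.7/3,5.5/3.3/4,3.95/1.1/5,5.0/1.5/6,5.25/0.5/7,6.55/0.5/8,8.6/3/9}
  \node at (\x,\y) {\small\t};
\draw[line width=1.6pt,->] (0,4)--(0,3.5)--(2,3.5)--(2,3.1)--(3.9,3.1)
  --(3.9,2.2)--(5.4,2.2)--(5.4,1.8)--(10,1.8);
\end{tikzpicture}
\caption{A schematic view of the boxes of a hexagon, numbered in list order.
The algorithm follows a descending staircase.}
\label{fig:boxes}
\end{center}
\end{figure}

\begin{lemma}\label{L:boxes}
The boxes partition $[0,2\pi)\times(0,R]$. If $\varphi\le\varphi'$ and
$r\ge r'$, then the corner whose box contains $(\varphi',r')$ does not precede,
in $\Corners(E)$, the corner whose box contains $(\varphi,r)$.
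\end{lemma}

\begin{proof}
Lowering a point slightly does not change the boxes that contain it, so we may
assume that the heights are regular. The boxes that meet height $r$ correspond
to the pairs of consecutive sides present at $r$, and their intervals partition
$[0,2\pi)$.

Let $(a,b)$ and $(a',b')$ be the corners for $(\varphi,r)$ and $(\varphi',r')$.
Sides $a$ and $b$ are still present at $r'$. Among the sides present at $r'$,
side $a'$ is the last one with $\theta_{a'}\le\varphi'$, and side $b'$ is the
next one. Hence $a'\ge a$, and if $a'=a$ then $b'\le b$.
\end{proof}

\begin{lemma}\label{L:path}
If $(\psi,r)$ lies in the box of $e$, then
$h_{K_r}(\psi)=c_e(r)\cdot u(\psi)+r$. For $0<r\le R$, the boundary of $K_r$ is
a smooth closed path of curvature $1/r$, and it can be computed from
$\Corners(E)$ in $O(m)$ time.
\end{lemma}

\begin{proof}
The point of $e$ at height $r$ is $(c_e(r),r)$, so $c_e(r)\in P_r$.
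By~\eqref{eq:wedge} it is extreme in $P_r$ in direction $u(\psi)$, which gives
the formula. The boundary of $K_r$ therefore consists of the arcs
$\{c_e(r)+r\,u(\psi):\theta_a\le\psi\le\theta_b\}$, one for each corner
$e=(a,b)$ with $\lo(e)<r\le\hi(e)$, taken in list order. Each arc is joined to
the next by a segment, possibly of length zero, of their common tangent, the
line of side $b$. The tangent angle is continuous. It increases at rate $1/r$
on the arcs and is constant on the segments.
\end{proof}

\subsection{A Sweep Computing an Optimal Tour}
The outer normals of the convex hull of $I$ divide $[0,2\pi]$ at angles
$0=\varphi_0<\varphi_1<\dots<\varphi_k=2\pi$, with $k\le n+1$. For each $i$
there is a vertex $v_i$ of the hull such that
\[
h_I(\psi)=v_i\cdot u(\psi)\qquad\text{for }\varphi_{i-1}\le\psi\le\varphi_i .
\]
The algorithm keeps a direction $\varphi$, which never decreases, and a radius
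$r$, which never increases. It also keeps an index $i$ and a pointer $e=(a,b)$
into $\Corners(E)$.

\medskip
\noindent\begin{minipage}{\linewidth}
{\bf Algorithm Sweep}

\smallskip
{\em Input:} The polygons $I\subset E$.

{\em Output:} An optimal tour of $I$ in $E$, or the answer that no tour exists.
\begin{enumerate}
\item Compute $R$ and $\Corners(E)$, the angles $\varphi_i$ and the vertices
      $v_i$.
\item $\varphi\leftarrow0$; $r\leftarrow R$; $i\leftarrow1$;
      $e\leftarrow$ the first corner.
\item {\bf while} $\varphi<2\pi$ and $r>0$ {\bf do}
  \begin{enumerate}
  \item Advance $e$ until its box contains $(\varphi,r)$, and $i$ until
        $\varphi<\varphi_i$.
  \item $r\leftarrow\min(r,\rho_e(v_i))$.
  \item {\bf if} $r>\lo(e)$ {\bf then}
        $\varphi\leftarrow\min(\theta_b,\varphi_i)$.
  \end{enumerate}
\item If $r>0$, output the boundary of $K_r$. Otherwise, report that no tour
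      exists.
\end{enumerate}
\end{minipage}

\subsubsection{Correctness of the Sweep}
By Lemma~\ref{L:boxes}, the corner sought in Step~3(a) exists and is never
behind the pointer. We claim that the loop maintains two properties:
\begin{itemize}
\item[(A)] every tour of $I$ in $E$ has radius at most $r$;
\item[(B)] $h_I(\psi)\le h_{K_r}(\psi)$ for $0\le\psi<\varphi$.
\end{itemize}
Property (A) follows from Lemma~\ref{L:wedge}(ii), whichever pairs $e,v_i$ are
examined. Property (B) is vacuous at the start. It survives Step~3(b), because
lowering $r$ enlarges $K_r$. Suppose that Step~3(c) adds a direction $\psi$ to
the interval $[0,\varphi)$. Then $(\psi,r)$ lies in the box of $e$, and we have
$\varphi_{i-1}\le\psi<\varphi_i$ and $0<r\le\rho_e(v_i)$.
Lemmas~\ref{L:wedge}(iii) and~\ref{L:path} give
\[
h_I(\psi)=v_i\cdot u(\psi)\le c_e(r)\cdot u(\psi)+r=h_{K_r}(\psi),
\]
which proves the claim.

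If the loop ends with $r=0$, there is no tour, by (A). Otherwise
$\varphi=2\pi$, and (B) says that $I\subset K_r$. By Lemma~\ref{L:path} the
boundary of $K_r$ is then a tour of radius $r$, and by (A) it is optimal.

\subsubsection{Complexity of the Sweep}
We have seen that Steps 1 and 4 take $O(n+m)$ time and space. At the end of an
iteration, either $(\varphi,r)$ has left the box of $e$ or $\varphi=\varphi_i$.
So every iteration after the first advances $e$ or $i$, and these pointers
advance $O(n+m)$ times in all. Apart from these moves, an iteration takes
constant time by Lemma~\ref{L:wedge}(i). This proves the main theorem
of~\cite{BCDRY99}.

\begin{theorem}\label{T:main}
Let $I$ be a simple polygon with $n$ vertices contained in a convex polygon $E$
with $m$ vertices. In deterministic $O(n+m)$ time and space, Algorithm Sweep
computes an optimal tour of $I$ in $E$, or determines that no tour exists.
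\end{theorem}

\section{Conclusions}
When the obstacle and the tour are compared direction by direction, minimizing
the curvature is hardly more difficult than testing a given value. A failed
test lowers the radius, the directions already checked remain valid, and
neither pointer has to move back.

The least elementary ingredient, here as in~\cite{BCDRY99}, is the linear-time
construction of the medial axis of $E$. The sweep evaluates only the boxes
along one staircase. It would be interesting to find these boxes in
deterministic linear time without constructing the others.

\appendix
\section{The Rolling Lemma}
The following lemma is a form of Blaschke's rolling theorem~\cite{Bla16}; see
also Goodman~\cite{Goo85}. We give the classical argument by support functions,
written for paths whose tangent angle is only Lipschitz.

\begin{lemma}\label{L:roll}
If a smooth closed path of curvature at most $1/r$ bounds a convex region $K$,
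then every point of $K$ lies in a disc of radius $r$ contained in $K$.
\end{lemma}

\begin{proof}
The union of the discs of radius $r$ in $K$ is convex, so it suffices to treat
a point $x$ of the path. Let $\nu$ be the outer unit normal at $x$, and put
$c=x-r\nu$. Take any unit vector $w$, and let $\gamma\in[0,\pi]$ be its angle
with $\nu$. Follow the path by arc length from $p(0)=x$, in the sense in which
the normal turns towards $w$, up to the first point $p(\ell)$ with outer normal
$w$. Let $\tau(t)\in[0,\gamma]$ be the angle turned after length $t$. Then
$p'(t)\cdot w=\sin(\gamma-\tau(t))\ge0$. The function $\tau$ is Lipschitz, with
$r\tau'\le1$ almost everywhere, so
\[
(p(\ell)-x)\cdot w=\int_0^\ell\sin(\gamma-\tau)\,dt
\ \ge\ r\int_0^\ell\sin(\gamma-\tau)\,\tau'\,dt=r(1-\cos\gamma).
\]
Hence $c\cdot w+r=x\cdot w+r(1-\cos\gamma)\le p(\ell)\cdot w$. As $w$ is
arbitrary, the support function of the disc with center $c$ and radius $r$ is
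at most that of $K$. This disc lies in $K$ and contains $x$.
\end{proof}

\end{document}
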